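\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\acts}{\curvearrowright}
\newcommand{\ra}{\rightarrow}
\newcommand{\cu}{\subseteq}
\newcommand{\wh}{\widehat}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mscr}{\mathscr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\CAT}{{\rm CAT(0)}}
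\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\HH}{\widehat{\mathscr{H}}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{Convex cores beyond finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fioravanti proved that a finitely generated group acting without wall inversions on a finite-rank median algebra acts essentially on some nonempty convex subset. We determine how far the rank hypothesis can be relaxed. The theorem holds up to transfinite rank $\omega$ and fails in rank $\omega+1$. For median algebras with no infinite family of pairwise-transverse walls, it holds precisely for the finitely generated groups that do not virtually map onto $\Z$. If such families are only excluded within intervals, it holds precisely for the finitely generated groups with Property FW. With no hypothesis on the median algebra, it holds only for finite groups.
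\end{abstract}

\maketitle

\section{Introduction.}

A \emph{median algebra} is a nonempty set $M$ with a symmetric operation $m\colon M^3\ra M$ such that
\[m(x,x,y)=x \qquad\text{and}\qquad m(m(x,y,z),y,w)=m(x,y,m(z,y,w)).\]
Examples include $\R$--trees, vertex sets of $\CAT$ cube complexes, median metric spaces and distributive lattices. A subset $C$ is \emph{convex} if $m(C,C,M)\cu C$. A \emph{wall} is a partition of $M$ into two nonempty convex sets $\mf{h}$ and $\mf{h}^*$, called \emph{halfspaces}. Two walls are \emph{transverse} if each side of one meets each side of the other, and $M$ has \emph{finite rank} if families of pairwise-transverse walls have bounded size. All our actions are by median automorphisms. An action has \emph{no wall inversions} if no element takes a halfspace to its complement.

Fioravanti \cite{Fio} showed that every action of a finitely generated group on a finite-rank median algebra has a nonempty convex core. This extends the essential core of Caprace and Sageev \cite{CS} to a setting with no metric or topology, and it implies fixed point and semisimplicity theorems. His proof makes quantitative use of the rank, through the ball of that radius in a Cayley graph.

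Our purpose is to find out what remains true in infinite rank. Following Bowditch \cite{Bow-book}, we say that $M$ has \emph{subinfinite rank} if every family of pairwise-transverse walls is finite. This condition goes back to Roller \cite{Roller}, and its relation to dynamical tameness is discussed in \cite{Meg}. Here is a first consequence of our results.

\begin{corintro}\label{fixed intro}
Let a finitely generated group $G$ act on a median algebra of subinfinite rank. Suppose that no element maps a halfspace properly into itself, as is the case when $G$ is a torsion group. Then $G$ has a finite orbit. If there are no wall inversions, then $G$ fixes a point.
\end{corintro}

In finite rank this is proved in \cite[Section~3]{Fio}. For $\CAT$ cube complexes without infinite cubes, the corresponding fixed point theorem is due to Genevois, Lonjou and Urech \cite{GLU}.

\medskip
{\bf Statement of the main results.}
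We need a scale on which to measure infinite rank.

\begin{defn}
Let $M$ be a median algebra.
\begin{enumerate}
\item Suppose that $M$ has subinfinite rank. For a set of walls $\mc{U}$ and $\mf{w}\in\mc{U}$, let $\mc{U}(\mf{w})\cu\mc{U}$ consist of the walls transverse to $\mf{w}$. By well-founded recursion, the formula
\[\rk\mc{U}:=\sup\{\rk\mc{U}(\mf{w})+1\mid\mf{w}\in\mc{U}\}\]
defines an ordinal, with $\rk\emptyset=0$. The \emph{rank} $\rk M$ is the rank of the set of all walls.
\item We say that $M$ has \emph{locally subinfinite rank} if, for all $x,y\in M$, every family of pairwise-transverse walls separating $x$ from $y$ is finite.
\end{enumerate}
\end{defn}

Finite values of $\rk M$ have their usual meaning. We have $\rk M\leq\omega$ exactly when, for each wall, the pairwise-transverse families containing that wall have bounded size. The bound may depend on the wall. Vertex sets of arbitrary $\CAT$ cube complexes have locally subinfinite rank.

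\begin{defn}
An action $G\acts M$ is \emph{essential} if each halfspace $\mf{h}$ satisfies $g\mf{h}\subsetneq\mf{h}$ for some $g\in G$. It is \emph{minimal} if $M$ is the only nonempty, $G$--invariant, convex subset. An \emph{essential core} is a nonempty, $G$--invariant, convex subset on which the action is essential.
\end{defn}

The main theorem of \cite{Fio} concerns actions without wall inversions on finite-rank median algebras. It states that such an action is essential if and only if it is minimal, and that it has an essential core if the group is finitely generated. For each natural weakening of the rank hypothesis, we identify exactly the groups for which the latter conclusion survives.

Recall that $G$ is \emph{virtually indicable} if a finite-index subgroup maps onto $\Z$. A subset $A$ of a $G$--set is \emph{commensurated} if $A\sd gA$ is finite for all $g\in G$, and $G$ has \emph{Property FW} if every commensurated subset of every $G$--set has finite symmetric difference with an invariant subset. Kazhdan groups have Property FW; see \cite{Cor}.

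\begin{thmintro}\label{classification intro}
Let $G$ be a group and let $\mscr{M}$ be a class of median algebras in the table below. Every action of $G$ without wall inversions on a member of $\mscr{M}$ has an essential core if and only if $G$ satisfies the condition in the same row.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cll}
 & {\rm Class $\mscr{M}$} & {\rm Condition on $G$} \\ \hline
{\rm (1)} & rank $\leq\omega$ & finitely generated \\
{\rm (2)} & subinfinite rank & finitely generated and not virtually indicable \\
{\rm (3)} & locally subinfinite rank & finitely generated with Property FW \\
{\rm (4)} & all median algebras & finite
\end{tabular}
\end{center}
The bound $\omega$ in~{\rm (1)} is optimal: $\Z$ has an isometric action on a median metric space of rank $\omega+1$ with no wall inversions and no essential core.
\end{thmintro}

The existence statements in rows~(1) and~(2) come from a single result, which exhibits the obstruction to having a core.

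\begin{defn}\label{parabolic defn}
Consider $g\in\aut M$ and $y\in M$. The orbit $\langle g\rangle\cdot y$ is \emph{parabolic} if, for every $n\geq 0$, there is a halfspace $\mf{k}_n$ such that $\{i\in\Z\mid g^iy\in\mf{k}_n\}$ is a finite subset of $\N=\{0,1,\dots\}$ containing $\{0,\dots,n\}$.
\end{defn}

Parabolic orbits do not exist in rank $\leq\omega$, nor in vertex sets of cube complexes (Lemma~\ref{parabolic lem}). The following therefore contains Fioravanti's theorem, which is not used in its proof.

\begin{thmintro}\label{cores intro}
Let $G\acts M$ be an action without wall inversions on a median algebra of subinfinite rank.
\begin{enumerate}
\item The action is essential if and only if it is minimal.
\item If $G$ is finitely generated, then either there is an essential core, or there are a finite-index subgroup $H\leq G$, a homomorphism $\chi\colon H\ra\Z$ and an element $h\in H\setminus\ker\chi$ with a parabolic orbit.
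\end{enumerate}
\end{thmintro}

Theorem~\ref{abstract core} is a version that allows wall inversions. Part~(1) fails in locally subinfinite rank (Example~\ref{FW ex}). In a $\CAT$ cube complex of any dimension, a finitely generated group always acts \emph{minimally} on some convex subcomplex; see \cite[Proposition~4.1]{Gen}. By part~(1) and the last sentence of Theorem~\ref{classification intro}, even this fails for median algebras of rank $\omega+1$.

As in \cite{Fio}, call $g\in\aut M$ \emph{semisimple} if there is $x\in M$ such that each wall separates $g^ix$ from $g^{i+1}x$ for at most one $i\in\Z$. Fioravanti's semisimplicity theorem extends to the same optimal range.

\begin{corintro}\label{ss intro}
Let $M$ have subinfinite rank and let $\langle g\rangle\acts M$ have no wall inversions. Then $g$ is semisimple or has a parabolic orbit. In particular, $g$ is semisimple if $\rk M\leq\omega$. This fails in rank $\omega+1$.
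\end{corintro}

For finitely generated groups that map onto $\Z$, the least rank in which essential cores can fail to exist is exactly $\omega+1$. We do not determine this ordinal for groups that only virtually do so.

\medskip
{\bf Paper Outline.} Section~\ref{prelims sect} introduces \emph{thin} halfspaces, whose removal leaves the convex core. The core can only be empty if thin halfspaces contain larger and larger parts of an orbit of a finite-index subgroup. Section~\ref{exhaustion sect} studies this phenomenon for families of subsets of $G$, and contains the main new argument (Proposition~\ref{main prop}). There, well-quasi-ordering makes a certain subshift countable, so a limit of counting measures has an atom. An averaging argument restricts the order structure of the orbit of this atom, and this produces $\chi$.

Section~\ref{cores sect} proves Theorem~\ref{cores intro} and the other existence statements. It follows the plan of \cite{Fio}: first pass to the convex core, then find a fixed point in the quotient determined by the halfspaces with finite orbit. Section~\ref{examples sect} contains the counterexamples and completes the proofs of Theorem~\ref{classification intro} and Corollary~\ref{ss intro}.

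\tableofcontents

\section{Preliminaries.}\label{prelims sect}

\subsection{Families of sets.}

For a set $\Om$, we give the power set $2^{\Om}$ the product topology and order it by inclusion. We write $A^*=\Om\setminus A$, and say that $A$ \emph{cuts} $F$ if $F$ meets both $A$ and $A^*$. Two subsets $A,A'$ are \emph{transverse} if $A$ cuts both $A'$ and its complement. For $\mc{X}\cu 2^{\Om}$ and $x\in\Om$, set
\[\mc{X}^*:=\{A^*\mid A\in\mc{X}\},\qquad \mc{X}_x:=\{A\in\mc{X}\mid x\in A\}.\]
The \emph{multiplicity} of $\mc{X}$ is $\sup_x|\mc{X}_x|$. A closed family contains the union and the intersection of each of its nonempty chains. By Zorn's lemma, each of its elements thus lies between a minimal and a maximal one.

We will use three conditions on a family $\mc{X}\cu 2^{\Om}$.
\begin{itemize}
\item[(S)] There is no infinite pairwise-transverse subfamily of $\mc{X}$.
\item[(S$'$)] Every infinite antichain in $\mc{X}$ has an infinite subfamily $\mc{A}$ such that $\mc{A}$ or $\mc{A}^*$ has finite multiplicity.
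\item[(L)] For all $x,y\in\Om$, there is no infinite antichain in $\mc{X}_x\setminus\mc{X}_y$.
\end{itemize}
Two incomparable sets are transverse, or disjoint, or have disjoint complements. Hence (S) implies (S$'$), with multiplicity $1$, by Ramsey's theorem. Clearly (S$'$) implies (L).

A poset is \emph{well-quasi-ordered} if it has no infinite antichain and no infinite strictly decreasing sequence. In this case every sequence has a non-decreasing subsequence, and every upward-closed subset is generated by finitely many elements (see \cite{Kruskal}). So increasing sequences of upward-closed subsets stabilise, as do decreasing sequences of downward-closed subsets. If the poset is also countable, it has countably many downward-closed subsets.

For a countable compact metrisable space $Z$, we denote by $Z^{(\alpha)}$ its Cantor--Bendixson derivatives. They are closed, invariant under all homeomorphisms, and empty for some countable ordinal $\alpha$.

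\subsection{Standard facts on median algebras.}

Let $\mscr{H}(M)$ be the set of halfspaces of $M$. The family $\HH(M):=\mscr{H}(M)\cup\{\emptyset,M\}$ is closed in $2^M$. It satisfies (S) exactly when $M$ has subinfinite rank, and (L) exactly when $M$ has locally subinfinite rank. The following hold in every median algebra.
\begin{itemize}
\item[(F1)] Finitely many pairwise-intersecting convex sets have a common point \cite[Theorem~2.2]{Roller}.
\item[(F2)] Two disjoint, nonempty, convex sets are separated by a wall \cite[Theorem~2.8]{Roller}.
\item[(F3)] Finite subsets generate finite subalgebras \cite[Lemma~4.2]{Bow-cm}. A finite median algebra is the vertex set of a $\CAT$ cube complex \cite[Section~3]{Bow-mms}, so each of its walls is the only wall separating some pair of points.
\item[(F4)] If $C\cu M$ is nonempty and convex, then $\mf{h}\mapsto\mf{h}\cap C$ is a bijection from the set of halfspaces cutting $C$ to $\mscr{H}(C)$. This map and its inverse preserve complements, inclusions and transversality \cite[Subsection~2.1]{Fio}.
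\end{itemize}

The next lemma is a variant of the infinite Helly lemma in \cite[Section~2]{Fio}, proved by the same device.

\begin{lem}\label{helly lem}
Consider $\mc{K}\cu\mscr{H}(M)$. Suppose that no two elements of $\mc{K}$ cover $M$, and that $\mc{K}_x$ is finite for all $x\in M$. Then $\mc{K}$ does not cover $M$.
\end{lem}
\begin{proof}
Fix $x\in M$. By (F1), there is a point $y$ outside all elements of $\mc{K}_x$, and then a point $z$ outside all elements of $\mc{K}_x\cup\mc{K}_y$. Each element of $\mc{K}$ contains at most one of $x,y,z$, so it misses $m(x,y,z)$.
\end{proof}

\subsection{Thin sets.}

Let a group $G$, with identity $e$, act on a set $\Om$.

\begin{defn}
A subset $A\cu\Om$ is:
\begin{enumerate}
\item \emph{skewered} if $gA\subsetneq A$ for some $g\in G$;
\item \emph{periodic} if its orbit $G\cdot A\cu 2^{\Om}$ is finite;
\item \emph{thin} if $G\cdot A$ is infinite and $(G\cdot A)_x$ is finite for every $x\in\Om$.
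\end{enumerate}
\end{defn}

These three properties are mutually exclusive, and $A$ is skewered if and only if $A^*$ is.

\begin{rmk}\label{thin rmk}
\begin{enumerate}
\item[]
\item A set is thin exactly when its orbit is infinite and each neighbourhood of $\emptyset$ contains all but finitely many of its translates. In particular, $\emptyset$ lies in its orbit closure. Thinness for $G$ is equivalent to thinness for a finite-index subgroup.
\item Let $\phi\colon 2^{\Om}\ra 2^{\Om'}$ be continuous and equivariant, with $\phi(\emptyset)=\emptyset$. If $A$ is thin, then $\phi(A)$ is thin or empty, by~(1).
\item If $A$ is thin, $K\leq G$ and $x\in\Om$, then $\{k\in K\mid kx\in A\}$ is a finite union of right cosets of $K\cap\Stab(A)$. No group is a finite union of cosets of infinite-index subgroups \cite{Neumann}. Hence finitely many thin sets never cover a $G$--orbit.
\end{enumerate}
\end{rmk}

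\begin{lem}\label{trichotomy}
Let $A\cu\Om$ be neither skewered nor periodic. Suppose that $G\cdot A$ satisfies {\rm (S)}, or that it satisfies {\rm (L)} and $G$ has Property FW. Then $A$ or $A^*$ is thin.
\end{lem}
\begin{proof}
The orbit $\mc{O}=G\cdot A$ is an infinite antichain. Assume (S). If $A$ is not thin, infinitely many of its translates share a point. By Ramsey's theorem, three of them have pairwise-disjoint complements, so $A^*\subsetneq gA$ for some $g$. If $A^*$ is not thin either, then similarly $A\subsetneq g'A^*$ for some $g'$. This gives $A\subsetneq g'gA$, a contradiction.

Under (L), all sets $\mc{O}_x\sd\mc{O}_y$ are finite. Since $g\mc{O}_x=\mc{O}_{gx}$, the subset $\mc{O}_x$ of the transitive $G$--set $\mc{O}$ is commensurated. By Property FW it is finite or cofinite, and which case occurs does not depend on $x$.
\end{proof}

Given $x\in\Om$, the \emph{trace} of $A\cu\Om$ is $\tau_x(A):=\{g\in G\mid gx\in A\}$. The map $\tau_x\colon 2^{\Om}\ra 2^G$ is continuous, commutes with Boolean operations, and is equivariant for the action of $G$ on itself by left multiplication. If $\mc{X}$ satisfies (S) or (L), then so does $\tau_x(\mc{X})$.

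\section{Exhaustions by thin sets.}\label{exhaustion sect}

In this section, $G$ is a group with a finite symmetric generating set $\Sigma\ni e$. We write $|g|$ for word length and $B_n$ for the ball of radius $n$ around $e$. A \emph{subshift} is a closed $G$--invariant subset of $2^G$.

The \emph{depth} of a nonempty set $A\cu G$ is the supremum of the integers $n$ such that $A$ contains a translate $gB_n$. The depth is infinite exactly when $G$ lies in the orbit closure of $A$. Thus thin sets have finite depth. No element of the orbit closure of $A$ has greater depth than $A$.

\begin{defn}
An \emph{exhaustion} is a sequence of thin subsets $A_n\cu G$ of strictly increasing depth.
\end{defn}

A subshift contains an exhaustion if and only if $G$ is a limit of its thin elements.

\subsection{Countability.}

\begin{lem}\label{wqo lem}
Let $(A_n)$ be an exhaustion and set $\mc{I}=\bigcup_nG\cdot A_n$.
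\begin{enumerate}
\item If $\mc{I}$ satisfies {\rm (L)}, then its closure $\overline{\mc{I}}$ is countable.
\item If $\mc{I}$ satisfies {\rm (S$'$)} and $g\in G$, then $\mc{I}_g$ is well-quasi-ordered. Each element of $(\overline{\mc{I}})_g$ is the union of a non-decreasing sequence in $\mc{I}_g$, and $(\overline{\mc{I}})_g$ has no infinite strictly decreasing sequence.
\end{enumerate}
\end{lem}
\begin{proof}
If $gA_m\subsetneq g'A_n$, then $m\leq n$ by comparing depths, and $m\neq n$ because thin sets are not skewered. So the countable poset $\mc{I}$ has no infinite strictly decreasing sequence.

Let $U\cu 2^G$ be an open set such that $\mc{I}\cap U$ has no infinite antichain, and hence is well-quasi-ordered. Any $A\in\overline{\mc{I}}\cap U$ is the limit of a sequence in $\mc{I}\cap U$, which we can take to be non-decreasing, with union $A$. Therefore
\[A\mapsto\{A'\in\mc{I}\cap U\mid A'\cu A\}\]
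is an order-preserving injection of $\overline{\mc{I}}\cap U$ into the set of downward-closed subsets of $\mc{I}\cap U$. It follows that $\overline{\mc{I}}\cap U$ is countable and has no infinite strictly decreasing sequence.

For part~(1), apply this to the countably many sets $U=\{A\mid g\in A,\ g'\not\in A\}$, which cover $2^G\setminus\{\emptyset,G\}$. For part~(2), apply it to $U=\{A\mid g\in A\}$. Indeed, an infinite antichain in $\mc{I}_g$ would have an infinite subfamily $\mc{A}$ with $\mc{A}^*$ of finite multiplicity $N$. Any $N+1$ elements of $\mc{A}$ would cover $G$, against Remark~\ref{thin rmk}(3).
\end{proof}

\subsection{Groups with Property FW.}

The next proof combines Property FW with an induction on Cantor--Bendixson rank. Lodha, Matte Bon and Triestino \cite{LMT} used this combination to study actions with countably many singularities.

\begin{prop}\label{FW prop}
If $G$ has Property FW, then no subshift satisfying {\rm (L)} contains an exhaustion.
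\end{prop}
\begin{proof}
Otherwise, Lemma~\ref{wqo lem} gives a countable subshift $Z$ containing an exhaustion. It contains the two $G$--fixed points $\emptyset$ and $G$. Among clopen sets $U\cu Z$ with $G\in U$ and $\emptyset\not\in U$, choose one for which the least ordinal $\alpha$ such that $U\cap Z^{(\alpha)}$ is $G$--invariant is as small as possible. Invariance of $U\cap Z^{(\alpha)}$ means that $Z^{(\alpha)}$ misses the compact set $\partial U:=\bigcup_{s\in\Sigma}(U\sd sU)$. Thus $\alpha$ is zero or a successor.

Suppose that $\alpha=\beta+1$ and set $\Om=Z^{(\beta)}\setminus Z^{(\alpha)}$. The set $\partial U\cap Z^{(\beta)}$ is compact and discrete, hence finite. So $U\cap\Om$ is commensurated, and there is a finite set $F\cu\Om$ such that $(U\cap\Om)\sd F$ is invariant. We may remove from $F$ any $G$--fixed points. As the points of $F$ are isolated in $Z^{(\beta)}$, there is a clopen set $V\cu Z\setminus\{\emptyset,G\}$ of $Z$ with $V\cap Z^{(\beta)}=F$. Then $(U\sd V)\cap Z^{(\beta)}$ is invariant, contradicting the choice of $U$.

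Hence $\alpha=0$ and $U$ is invariant. Being a neighbourhood of $G$, it contains a thin set. Being closed and invariant, it then contains $\emptyset$, a contradiction.
\end{proof}

\subsection{Constructing a character.}

The rest of the section is devoted to the following result.

\begin{prop}\label{main prop}
Let $\mc{X}=\mc{X}^*$ be a subshift that satisfies {\rm (S)} and contains an exhaustion. Then there exist a finite-index subgroup $H\leq G$, a homomorphism $\chi\colon H\ra\Z$, elements $h\in H\setminus\ker\chi$ and $g\in G$, and sets $E_n\in\mc{X}$ for $n\geq 0$, such that $\{i\in\Z\mid h^ig\in E_n\}$ is a finite subset of $\N$ containing $\{0,\dots,n\}$.
\end{prop}

We prove four lemmas, the first of which disposes of periodic sets.

\begin{lem}\label{no periodic}
It suffices to prove Proposition~\ref{main prop} when $\mc{X}$ is countable and its only periodic elements are $\emptyset$ and $G$.
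\end{lem}
\begin{proof}
Let $\mc{I}\cu\mc{X}$ be as in Lemma~\ref{wqo lem}. The family $(\overline{\mc{I}})_e$ contains the periodic set $G$. By that lemma, we can choose a set $P$ that is minimal among its periodic elements. The stabiliser $G'$ of $P$ has finite index and is contained in $P$. Consider the closed $G'$--invariant family $\mc{Y}=\{A\in\overline{\mc{I}}\mid A\cu P\}$ and the trace map $\rho\colon 2^G\ra 2^{G'}$ given by $\rho(A)=A\cap G'$. Then
\[\mc{X}':=\rho(\mc{Y})\cup\rho(\mc{Y})^*\cu\rho(\mc{X})\]
is a countable subshift for $G'$, which is closed under complements and satisfies (S). The conclusion of the proposition for $\mc{X}'$ implies that for $\mc{X}$. Since $P$ is a non-decreasing union of elements of $\mc{I}_e$, Remark~\ref{thin rmk} shows that $G'=\rho(P)$ is a limit of thin elements of $\mc{X}'$.

It remains to rule out a periodic set $Q\in\rho(\mc{Y})$ other than $\emptyset$ and $G'$. After translating, assume that $e\in Q$. The closed family $\mc{Y}\cap\rho^{-1}(Q)$ has maximal elements. They all contain $e$ and miss $G'\setminus Q$, so there are finitely many of them by (L). They are permuted by the stabiliser of $Q$ in $G'$, so they are periodic. They are also properly contained in $P$, contradicting its minimality.
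\end{proof}

Next, we modify the exhaustion so that its nontrivial limits are all skewered. The \emph{limit set} of an exhaustion $(A_n)$ is the subshift
\[\Lambda=\bigcap_m\overline{\bigcup_{n\geq m}G\cdot A_n}.\]

\begin{lem}\label{smoothing}
Let $\mc{X}$ satisfy the hypotheses of Proposition~\ref{main prop} and the additional conditions in Lemma~\ref{no periodic}. There exist an exhaustion $(A_n)$ in $\mc{X}$, with limit set $\Lambda$, and a continuous, equivariant, order-preserving map $\phi\colon 2^G\ra 2^G$ such that:
\begin{enumerate}
\item $\phi(\mc{X})$ satisfies {\rm (S$'$)};
\item $(\phi(A_n))$ is an exhaustion with limit set $\phi(\Lambda)$;
\item every $L\in\Lambda$ with $\phi(L)\not\in\{\emptyset,G\}$ is skewered.
\end{enumerate}
\end{lem}
\begin{proof}
We start with an observation on sets of finite depth.

\smallskip
{\bf Claim:} \emph{if $A\in\mc{X}$ is nonempty and has finite depth, then its orbit closure contains a thin set of the same depth, and $A^*$ has infinite depth.}

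\smallskip\noindent
\emph{Proof of Claim.} Let $A'\supseteq A$ be a maximal element of $\overline{G\cdot A}$. It has the same depth as $A$, so it differs from $\emptyset$ and $G$ and is not periodic. By maximality, it is not skewered. Its complement is not thin, since $G\not\in\overline{G\cdot A'}$. Lemma~\ref{trichotomy} shows that $A'$ is thin. In particular $\emptyset\in\overline{G\cdot A}$, so $A^*$ has infinite depth.
\hfill$\blacksquare$

\smallskip
The derivatives $\mc{X}^{(\alpha)}$ are subshifts closed under complements. Let $\alpha$ be the least ordinal such that the finite depths of elements of $\mc{X}^{(\alpha)}$ are bounded, and choose an integer $R\geq 0$ exceeding all of them. The ordinal $\alpha$ is countable, and it is nonzero because $\mc{X}$ contains an exhaustion. Choose a non-decreasing sequence $\beta_n<\alpha$ with $\sup_n(\beta_n+1)=\alpha$. By the Claim, there is an exhaustion with $A_n\in\mc{X}^{(\beta_n)}$. For every $n$, each point of its limit set $\Lambda$ is a limit of pairwise-distinct elements of $\mc{X}^{(\beta_n)}$. Hence $\Lambda\cu\mc{X}^{(\alpha)}$, and
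\begin{equation}\label{gap eq}
\text{every element of $\Lambda\cup\Lambda^*$ of depth $\geq R$ has infinite depth.}
\end{equation}

By the Claim, for each $A\in\mc{X}$ there is $b\in G$ such that $A$ does not cut $bB_R$. By compactness of $\mc{X}$, we can always take $b$ in a fixed ball $B_{R'}$. Define
\[\phi(A):=\{g\in G\mid gbB_R\cu A\text{ for some }b\in B_{R'}\}.\]
This map is continuous, equivariant and order-preserving, and it fixes $\emptyset$ and $G$.

An infinite antichain in $\phi(\mc{X})$ lifts to one in $\mc{X}$. By (S), the latter has infinitely many members that are pairwise disjoint, or whose complements are. If $g\in\phi(A)$, then $A$ meets $gB_{R+R'}$. If $g\not\in\phi(A)$, then $A^*$ does. This proves~(1), with multiplicity at most $|B_{R+R'}|$.

If $gB_{k+R}\cu A$, then $gB_k\cu\phi(A)$. Together with Remark~\ref{thin rmk}(2), this shows that the sets $\phi(A_n)$ are eventually thin, with depths tending to infinity. After passing to a subsequence, which can only shrink $\Lambda$, they form an exhaustion. Its limit set is $\phi(\Lambda)$ by compactness, proving~(2).

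Finally, take $L$ as in~(3). Since $\phi(L)\neq\emptyset$, the depth of $L$ is at least $R$. Pick $g\not\in\phi(L)$ and $b\in B_{R'}$ such that $g^{-1}L$ does not cut $bB_R$. Then $gbB_R\cu L^*$. By~(\ref{gap eq}), both $L$ and $L^*$ have infinite depth, so neither is thin. As $L$ is not periodic, Lemma~\ref{trichotomy} shows that it is skewered.
\end{proof}

We call an invariant family $\mc{W}\cu 2^G$ \emph{locally finite} if $\mc{W}_g\sd\mc{W}_{g'}$ is finite for all $g,g'\in G$. The next lemma is the central step. The averaging in its proof is inspired by the mass-transport arguments for invariant percolation in \cite{BLPS}.

\begin{lem}\label{atom lem}
Let $(A_n)$ be an exhaustion in a subshift satisfying {\rm (S$'$)}. Then its limit set contains a set $W\not\in\{\emptyset,G\}$ whose orbit $\mc{W}=G\cdot W$ is locally finite, and such that $\mc{W}_e$ or $(\mc{W}^*)_e$ has no infinite antichain.
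\end{lem}
\begin{proof}
Let $D\cu 2^G$ be the clopen family of sets that cut $\Sigma$. Every set other than $\emptyset$ and $G$ has a translate in $D$. Following a geodesic from $e$ to $g$, we see that every $G$--invariant family $\mc{F}$ satisfies
\begin{equation}\label{length eq}
|\mc{F}_e\sd\mc{F}_g|\leq|g|\cdot|\mc{F}\cap D|.
\end{equation}

Set $b_n=|(G\cdot A_n)\cap D|$, which is finite and positive. After passing to a subsequence, the uniform probability measures on $(G\cdot A_n)\cap D$ converge weakly to a probability measure on $D$. It is supported on the limit set, which is countable by Lemma~\ref{wqo lem}. So it has an atom $W\in D$, of mass $c>0$. Set $\mc{W}=G\cdot W$.

Every neighbourhood $V$ of $W$ satisfies $\liminf_n|(G\cdot A_n)\cap V|/b_n\geq c$. By invariance, the same holds for neighbourhoods of translates of $W$. Separating finitely many translates by disjoint neighbourhoods, we obtain
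\begin{equation}\label{atom eq}
\liminf_{n\ra\infty}\frac{|(G\cdot A_n)\cap U|}{b_n}\geq c\cdot|\mc{W}\cap U|\qquad\text{for every open set }U\cu 2^G.
\end{equation}
Taking $U=D$ gives $|\mc{W}\cap D|\leq 1/c$, so $\mc{W}$ is locally finite by~(\ref{length eq}).

Assume from now on that both $\mc{W}_e$ and $\mc{W}\setminus\mc{W}_e$ contain infinite antichains; we will reach a contradiction. By (S$'$), there are infinite families $\mc{A},\mc{B}\cu\mc{W}$ and an integer $N$ such that $\mc{A}$ and $\mc{B}^*$ have multiplicity $\leq N$. Let $p_g\in[0,1]^{\mc{W}}$ be the indicator function of $\mc{W}_g$. Let $\Delta$ be the closed convex hull of $\{p_g\mid g\in G\}$ in the product topology. This is a compact convex set on which $G$ acts affinely, with $gp_{g'}=p_{gg'}$. Every $p\in\Delta$ satisfies
\[\sum_{V\in\mc{A}}p(V)\leq N,\qquad\sum_{V\in\mc{B}}(1-p(V))\leq N.\]
Thus $\Delta$ contains no constant function. As $G$ is transitive on $\mc{W}$, it has no fixed point in $\Delta$.

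Set $\mc{I}=\bigcup_nG\cdot A_n$.

\smallskip
{\bf Claim:} \emph{if $K\leq G$ has no fixed point in $\Delta$, then there is $A\in\mc{I}_e$ such that $K\not\cu A$ and $K\cap\Stab(A)$ has no fixed point in $\Delta$.}

\smallskip\noindent
\emph{Proof of Claim.} Consider the open set $U=\{A\cu G\mid e\in A,\ K\not\cu A\}$. We first show that $\mc{W}\cap U$ is infinite. Let $q$ be the indicator function of the $K$--invariant family $\{V\in\mc{W}\mid K\cu V\}$, so that $p_e-q$ is the indicator function of $\mc{W}\cap U$. If this family were finite, the functions $p_k-q$ with $k\in K$ would form a $K$--orbit in $\ell^2(\mc{W})$. The vector $v$ of least norm in their norm-closed convex hull would be $K$--invariant. Then $q+v$ would be a point of $\Delta$ fixed by $K$, which is excluded. So~(\ref{atom eq}) gives
\begin{equation}\label{divergence eq}
|(G\cdot A_n)\cap U|/b_n\longrightarrow\infty.
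\end{equation}

The sets $\{p\in\Delta\mid\|tp-p\|_{\infty}>\varepsilon\}$, with $t\in K$ and $\varepsilon>0$, are open in the product topology and cover $\Delta$. By compactness, there are a finite set $T\cu K$ and $\varepsilon>0$ such that
\[\sum_{t\in T}\|tp-p\|_{\infty}\geq\varepsilon\qquad\text{for all }p\in\Delta.\]

Suppose that the Claim fails, and let $\mc{O}\cu G\cdot A_n$ be a $K$--orbit that meets $U$. The $K$--stabiliser of an element of $\mc{O}$ then fixes a point of $\Delta$, so there is a $K$--equivariant map $f\colon\mc{O}\ra\Delta$. Let $p\in\Delta$ be the average of $f$ over the finite nonempty set $\mc{O}_e$. For $t\in T$, the point $tp$ is the average of $f$ over $t\mc{O}_e=\mc{O}_t$, so $\|tp-p\|_{\infty}\leq|\mc{O}_e\sd\mc{O}_t|/|\mc{O}_e|$. Hence
\[\varepsilon\cdot|\mc{O}_e|\leq\sum_{t\in T}|\mc{O}_e\sd\mc{O}_t|.\]
Summing over all such $K$--orbits and applying~(\ref{length eq}) to $G\cdot A_n$, we get
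\[\varepsilon\cdot|(G\cdot A_n)\cap U|\leq b_n\sum_{t\in T}|t|\]
for every $n$. This contradicts~(\ref{divergence eq}).
\hfill$\blacksquare$

\smallskip
Starting from $K_0=G$, the Claim yields sets $C_j\in\mc{I}_e$ and subgroups $K_j=K_{j-1}\cap\Stab(C_j)$ such that $K_{j-1}\not\cu C_j$ for all $j\geq 1$. Since $K_i$ stabilises $C_i\ni e$, we have $K_i\cu C_i$. For $i<j$, it follows that $K_{j-1}\cu C_i$, and so $C_i\not\cu C_j$. This is impossible, as $\mc{I}_e$ is well-quasi-ordered by Lemma~\ref{wqo lem}.
\end{proof}

If a group $H$ commensurates a subset $Y$ of an $H$--set, then $h\mapsto|hY\setminus Y|-|Y\setminus hY|$ is a homomorphism $H\ra\Z$, known as the \emph{transfer character} \cite{Cor}. Such characters were used by Caprace to study stabilisers of points in Roller boundaries \cite[Appendix~B]{CFI}.

\begin{lem}\label{character lem}
Let $\mc{W}=G\cdot W$ be a locally finite orbit such that $\mc{W}_e$ or $(\mc{W}^*)_e$ has no infinite antichain. If $hW\subsetneq W$, then there are a finite-index subgroup $H\ni h$ and a homomorphism $\chi\colon H\ra\Z$ with $\chi(h)\neq 0$.
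\end{lem}
\begin{proof}
Replacing $(W,h)$ with $(W^*,h^{-1})$ if necessary, assume that $\mc{W}_e$ has no infinite antichain. A decreasing sequence in $\mc{W}_e$ lies in one of the finite sets $\mc{W}_e\setminus\mc{W}_g$, so $\mc{W}_e$ is well-quasi-ordered.

For $V\in\mc{W}$, set $V^{\uparrow}=\{V'\in\mc{W}\mid V\cu V'\}$. This family is infinite, because $V$ is skewered. It is contained in $\mc{W}_g$ for any $g\in V$, so $V^{\uparrow}\setminus\mc{W}_e$ is finite. Declare $V_1\sim V_2$ if $V_1^{\uparrow}\sd V_2^{\uparrow}$ is finite. This is a $G$--invariant equivalence relation on $\mc{W}$.

Comparable elements are equivalent. Indeed, if $gV\cu V$, the families $(g^nV)^{\uparrow}\cap\mc{W}_e$ form an increasing sequence of upward-closed subsets of $\mc{W}_e$, which must stabilise. So $g^nV\sim g^{n+1}V$ for some $n$, whence $V\sim gV$.

In particular, the class of $V$ contains $V^{\uparrow}$, so it meets $\mc{W}_e$. Representatives of distinct classes form an antichain, so there are finitely many classes. The stabiliser $H$ of the class of $W$ has finite index, contains $h$, and commensurates $W^{\uparrow}$. Let $\chi$ be the transfer character of $W^{\uparrow}$. Since $(hW)^{\uparrow}\supsetneq W^{\uparrow}$, we have $\chi(h)>0$.
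\end{proof}

\begin{proof}[Proof of Proposition~\ref{main prop}]
Make the reduction of Lemma~\ref{no periodic}, and take $(A_n)$, $\Lambda$ and $\phi$ from Lemma~\ref{smoothing}. Applying Lemma~\ref{atom lem} to the exhaustion $(\phi(A_n))$ in $\phi(\mc{X})$, we obtain a set $W\in\phi(\Lambda)\setminus\{\emptyset,G\}$. Let $L$ be a maximal element of the closed family $\Lambda\cap\phi^{-1}(W)$.

By Lemma~\ref{smoothing}(3), there is $h\in G$ with $hL\subsetneq L$. Then $hW\cu W$. If equality held, the set $h^{-1}L\supsetneq L$ would lie in $\Lambda\cap\phi^{-1}(W)$. Hence $hW\subsetneq W$, and Lemma~\ref{character lem} provides $H$ and $\chi$.

Pick $g\in L\setminus hL$, so that $\{i\in\Z\mid h^ig\in L\}=\N$. By Lemma~\ref{wqo lem}(2), the set $L$ is the union of a non-decreasing sequence of thin sets $E_n\in\mc{X}$. The sets $\{i\in\Z\mid h^ig\in E_n\}$ thus increase to $\N$. By Remark~\ref{thin rmk}(3), each is a finite union of cosets of a subgroup of $\Z$. Being contained in $\N$, each is finite. A subsequence of $(E_n)$ is as required.
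\end{proof}

\section{Convex cores.}\label{cores sect}

We now fix an action $G\acts M$ on a median algebra.

\subsection{Removing thin halfspaces.}

\begin{defn}
The \emph{convex core} $\mc{C}(G)$ is the set of points of $M$ that lie in no thin halfspace.
\end{defn}

This is a $G$--invariant convex subset. In finite rank, the complements of the thin halfspaces form the set denoted by $\mc{H}_{1/2}(G)$ in \cite{Fio}, so we recover the core defined there.

\begin{rmk}\label{essential in core}
Every essential core $C$ is contained in $\mc{C}(G)$. Indeed, a thin halfspace contains no orbit, so it cuts $C$ whenever it meets $C$. By (F4), it would then be skewered, which is impossible.
\end{rmk}

\begin{thm}\label{abstract core}
Let $G$ be finitely generated.
\begin{enumerate}
\item If $M$ has subinfinite rank and $\mc{C}(G)=\emptyset$, then there are a finite-index subgroup $H\leq G$, a homomorphism $\chi\colon H\ra\Z$ and an element $h\in H\setminus\ker\chi$ with a parabolic orbit.
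\item If $M$ has locally subinfinite rank and $G$ has Property FW, then $\mc{C}(G)\neq\emptyset$.
\end{enumerate}
\end{thm}
\begin{proof}
We treat the two parts together. Let $\mc{T}\cu\HH(M)$ be the closure of the set of thin halfspaces, which we may assume to be nonempty.

Suppose first that $\mc{T}$ contains a nonempty periodic set $\mf{p}$, possibly $M$ itself. Let $G'$ be its stabiliser, pick $x\in\mf{p}$, and consider the trace map $\tau_x\colon 2^M\ra 2^{G'}$. The subshift $\mc{X}=\tau_x(\HH(M))$ is closed under complements. By Remark~\ref{thin rmk}, the set $G'=\tau_x(\mf{p})$ is a limit of thin elements of $\mc{X}$, so $\mc{X}$ contains an exhaustion. In part~(1), Proposition~\ref{main prop} gives the conclusion, with parabolic orbit $\langle h\rangle\cdot gx$. In part~(2), this case is excluded by Proposition~\ref{FW prop}, since Property FW passes to finite-index subgroups \cite[Proposition~5.B.1]{Cor}.

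Suppose instead that $\emptyset$ is the only periodic element of $\mc{T}$. We show that $\mc{C}(G)\neq\emptyset$. The maximal elements of $\mc{T}$ form a $G$--invariant antichain $\mc{K}$ of halfspaces, and every thin halfspace is contained in one of them. An element $\mf{k}\in\mc{K}$ is neither skewered nor periodic, and $\mf{k}^*$ is not thin because $M\not\in\mc{T}$. By Lemma~\ref{trichotomy}, $\mf{k}$ is thin. In particular, no two elements of $\mc{K}$ cover $M$, by Remark~\ref{thin rmk}(3). In view of Lemma~\ref{helly lem}, it remains to check that each $\mc{K}_x$ is finite.

The elements of $\mc{K}_x$ are pairwise transverse, which settles this in part~(1). In part~(2), condition (L) shows that $\mc{K}_x$ is commensurated. So it has finite symmetric difference with an invariant family $\mc{K}'\cu\mc{K}$. Every orbit in $\mc{K}$ has infinitely many elements outside $\mc{K}_x$. Hence $\mc{K}'$ is empty and $\mc{K}_x$ is finite.
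\end{proof}

\subsection{Removing periodic halfspaces.}\label{periodic sect}

Throughout this subsection, we assume that \emph{every halfspace of $M$ is skewered or periodic}. Let $\mc{P}$ be the set of periodic halfspaces. The map
\[\pi\colon M\ra 2^{\mc{P}},\qquad\pi(x)=\mc{P}_x,\]
is an equivariant median morphism, where power sets carry the coordinatewise median. Set $Q=\pi(M)$. This is the restriction quotient used for the same purpose in \cite[Section~3]{Fio}.

We denote by $\wh G$ the profinite completion of $G$. A $G$--action on a discrete set with finite orbits extends continuously to $\wh G$. On any finite union of orbits, each element of $\wh G$ then acts like some element of $G$.

\begin{lem}\label{finite orbits}
If $G$ is finitely generated and $M$ has locally subinfinite rank, then all $G$--orbits in $Q$ are finite.
\end{lem}
\begin{proof}
Fix $x\in M$. It suffices to show that the invariant family $\tau_x(\mc{P})\cu 2^G$ is finite, because the kernel of the $G$--action on this family fixes $\pi(x)$.

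Suppose that it is infinite. Then it consists of infinitely many orbits, so infinitely many of its elements cut a fixed finite symmetric generating set containing $e$. By (L) and Ramsey's theorem, there is a monotone sequence of halfspaces $\mf{h}_j\in\mc{P}$ with pairwise-distinct traces. Taking complements if necessary, assume that it decreases.

The action of $\wh G$ on $\mc{P}$ preserves inclusions. The sets $Z_j=\{z\in\wh G\mid x\in z^{-1}\mf{h}_j\}$ are therefore decreasing, and they are clopen. They are pairwise distinct, as the preimage of $Z_j$ in $G$ is $\tau_x(\mf{h}_j)$. By compactness, their intersection $Z$ is not open. Pick a point $z\in Z$ outside the interior of $Z$ and set $\mf{k}=\bigcap_jz^{-1}\mf{h}_j$. This is a halfspace containing $x$.

Suppose that $\mf{k}\cu g\mf{k}$ for some $g\in G$. For each $j$, some power $g^n$ with $n\geq 1$ preserves $z^{-1}\mf{h}_j$, so $g\mf{k}\cu g^n\mf{k}\cu z^{-1}\mf{h}_j$. Hence $g\mf{k}=\mf{k}$. So $\mf{k}$ is not skewered, and its stabiliser $N$ has finite index. For all $a\in N$, we have $ax\in\mf{k}$, that is, $za\in Z$. The closed set $Z$ thus contains the open set $z\overline N$, contradicting the choice of $z$.
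\end{proof}

\begin{lem}\label{fixed fibre}
If all $G$--orbits in $Q$ are finite and $G\acts M$ has no wall inversions, then $G\acts M$ has an essential core.
\end{lem}
\begin{proof}
The fibres of $\pi$ are convex and are only cut by skewered halfspaces. By (F4), it is enough to find a fixed point in $Q$. Suppose that there is none.

By (F3), $Q$ is the directed union of its finite invariant subalgebras. Each such subalgebra $F$ has a halfspace $\mf{j}_F$ with $g_F\mf{j}_F=F\setminus\mf{j}_F$ for some $g_F\in G$. Otherwise, we could choose invariantly, for each wall of $F$, a side of cardinality $\geq|F|/2$. The chosen sides would pairwise intersect, so by (F1) and (F2) they would meet in a single point, fixed by $G$.

Let $(\mf{j},z)$ be a cluster point of the net $(\mf{j}_F,g_F)$ in the compact space $2^Q\times\wh G$. For each $F$, there is $F'\supseteq F$ such that $\mf{j}\cap F=\mf{j}_{F'}\cap F$ and $z$ acts on $F$ like $g_{F'}$. Hence $\mf{j}$ and $\mf{j}^*$ are convex, and $z\mf{j}=\mf{j}^*$. In particular, $\mf{h}=\pi^{-1}(\mf{j})$ is a halfspace of $M$.

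As orbits in $Q$ are finite, no subset of $Q$ is skewered. So $\mf{h}$ is not skewered, and it must be periodic. The orbit $G\cdot\mf{j}$ is then finite, hence closed, and it contains $z\mf{j}=\mf{j}^*$. Thus some element of $G$ takes $\mf{h}$ to $\mf{h}^*$, a contradiction.
\end{proof}

\subsection{Essential cores.}

We drop the standing assumption of Subsection~\ref{periodic sect}.

\begin{prop}\label{core to essential}
Let $G$ be finitely generated, with $\mc{C}(G)\neq\emptyset$. Suppose that $M$ has subinfinite rank, or that $M$ has locally subinfinite rank and $G$ has Property FW. Then some finite-index subgroup of $G$ has an essential core. If there are no wall inversions, so does $G$.
\end{prop}
\begin{proof}
If a halfspace cuts $\mc{C}(G)$, neither it nor its complement is thin. By Lemma~\ref{trichotomy}, it is skewered or periodic. By (F4), we can apply Subsection~\ref{periodic sect} to the action $G\acts\mc{C}(G)$. Lemma~\ref{finite orbits} shows that each fibre of $\pi$ is preserved by a finite-index subgroup. The fibre is an essential core for that subgroup, since $g\mf{h}\subsetneq\mf{h}$ implies $g^n\mf{h}\subsetneq\mf{h}$ for all $n\geq 1$. The last assertion follows from Lemma~\ref{fixed fibre}.
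\end{proof}

\begin{proof}[Proof of Theorem~\ref{cores intro}]
Part~(2) follows from Theorem~\ref{abstract core}(1) and Proposition~\ref{core to essential}.

For part~(1), the argument of \cite{Fio} needs little change. If $C\subsetneq M$ is nonempty, invariant and convex, then $C$ lies in a halfspace by (F2). A minimal halfspace containing $C$ exists and is not skewered. So essential actions are minimal.

Conversely, let $\mf{k}$ be a halfspace that is not skewered. We cannot have both $\mf{k}^*\cu g\mf{k}$ and $\mf{k}\cu g'\mf{k}^*$ with $g,g'\in G$. Indeed, without wall inversions these inclusions would be strict, giving $\mf{k}\subsetneq g'g\mf{k}$. Up to replacing $\mf{k}$ with $\mf{k}^*$, no two translates of $\mf{k}$ therefore cover $M$. The translates containing a given point are then pairwise transverse, so there are finitely many of them. By Lemma~\ref{helly lem}, the invariant convex set $\bigcap_gg\mf{k}^*$ is nonempty, and the action is not minimal.
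\end{proof}

\begin{lem}\label{parabolic lem}
Let $\langle g\rangle\cdot y$ be a parabolic orbit.
\begin{enumerate}
\item Infinitely many walls separate $y$ from $g^{-1}y$.
\item The restriction of $g$ to the convex hull of $\langle g\rangle\cdot y$ is not semisimple.
\item If $M$ has subinfinite rank, then $\rk M>\omega$ and some halfspace is skewered by $\langle g\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $\mf{k}_n$ as in Definition~\ref{parabolic defn}. Identify $\langle g\rangle$ with $\Z$ and set $E_n=\tau_y(\mf{k}_n)$. The halfspaces $\mf{k}_n$ prove part~(1).

Any point $x$ in the convex hull of the orbit lies in the convex hull of some set $\{g^ay,\dots,g^{a+n}y\}$. Then $g^a\mf{k}_n$ contains $x$, but it misses $g^ix$ whenever $|i|$ is large. Its wall separates at least two pairs of consecutive points in the orbit of $x$, proving part~(2).

A cluster point $\mf{k}$ of the sequence $(\mf{k}_n)$ is a halfspace with trace $\N$. For the action of $\langle g\rangle$, it is not periodic and neither $\mf{k}$ nor $\mf{k}^*$ is thin. By Lemma~\ref{trichotomy}, it is skewered. The sets $E_n-1,\dots,E_n-n$ are distinct, have the same finite cardinality, and contain $\{-1,0\}$. So they are transverse to each other and to $\N$. Thus $\mf{k},g^{-1}\mf{k}_n,\dots,g^{-n}\mf{k}_n$ are pairwise transverse for every $n$, and $\rk M>\omega$.
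\end{proof}

\begin{proof}[Proof of Corollary~\ref{fixed intro}]
By Lemma~\ref{parabolic lem}(3), there are no parabolic orbits. So $\mc{C}(G)\neq\emptyset$ by Theorem~\ref{abstract core}(1). Since no halfspace is skewered, the essential cores provided by Proposition~\ref{core to essential} are single points.
\end{proof}

\subsection{Semisimplicity.}

\begin{lem}\label{ss lem}
If $M$ has locally subinfinite rank and $\langle g\rangle\acts M$ has an essential core, then $g$ is semisimple.
\end{lem}
\begin{proof}
By (F4), we may assume that the action is essential. Let $\Z$ act through $g$, fix $x\in M$ and take traces at $x$. Every wall has a side $\mf{h}$ such that $g^k\mf{h}\subsetneq\mf{h}$ for some $k>0$. We call the trace of such a side \emph{positive}. As there are no periodic halfspaces, we have $\bigcap_{n\in\Z}g^{kn}\mf{h}=\emptyset$ and $\bigcup_{n\in\Z}g^{kn}\mf{h}=M$. So every positive trace $E\cu\Z$ is bounded below, while $E^*$ is bounded above.

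There is an integer $r\geq 0$ such that $\max E^*-\min E\leq r$ for all positive traces $E$. Otherwise, there are positive traces $E_n$ with $\min E_n=0$ and $\max E_n^*$ strictly increasing. Then $E_m\not\cu E_n$ for $m<n$, so (L) and Ramsey's theorem give a decreasing subsequence. Its intersection $E$ is the trace of a halfspace, with $\min E=0$ and $E^*$ unbounded above. Neither $E$ nor $E^*$ is positive, a contradiction.

By (F1), there is a point $y$ that lies in the convex hull of $\{g^ix\mid i\in I\}$ for every $I\cu\{0,\dots,2r\}$ with $|I|=r+1$. If $\mf{h}$ has positive trace $E$, then $g^jy\in\mf{h}$ exactly when $|E\cap[j,j+2r]|\geq r+1$. This cardinality is non-decreasing in $j$, since $j\in E$ implies $j+2r+1\in E$. So each wall separates $g^jy$ from $g^{j+1}y$ for at most one $j$.
\end{proof}

\section{Actions without cores.}\label{examples sect}

\subsection{A general construction.}

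To control ranks and wall inversions, we need to know all the halfspaces of our examples.

\begin{lem}\label{all halfspaces}
If a closed family $\mc{F}=\mc{F}^*\cu\HH(M)$ separates the points of $M$, then $\mscr{H}(M)\cu\mc{F}$.
\end{lem}
\begin{proof}
Let $\mf{h}$ be a halfspace and let $F$ be a finite subalgebra that it cuts. By (F3), the wall induced on $F$ is the only one separating some pair of points. So some element of $\mc{F}$ agrees with $\mf{h}$ on $F$. As $F$ can be taken to contain any given finite set, $\mf{h}$ lies in the closure of $\mc{F}$.
\end{proof}

Let $G$ be any group and let $\mc{X}\cu 2^G$ be closed and invariant. The clopen subsets of $\mc{X}$ form a median algebra, with median $(u\cap v)\cup(v\cap w)\cup(w\cap u)$. Let $M$ be a $G$--invariant subalgebra containing the sets $\wh g:=\mc{X}_g$ for $g\in G$. For $A\in\mc{X}$, define
\[\mf{k}_A:=\{u\in M\mid A\in u\}\in\HH(M).\]
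The map $A\mapsto\mf{k}_A$ is continuous and equivariant, and the trace of $\mf{k}_A$ at $\wh e$ is $A$. By Lemma~\ref{all halfspaces}, every halfspace of $M$ is of the form $\mf{k}_A$ or $\mf{k}_A^*$.

\subsection{The counterexamples.}

The walls in our first example form an infinite version of the circular split systems of Bandelt and Dress \cite{BD}.

\begin{ex}[Rank $\omega+1$]\label{Z ex}
Take $G=\Z$. Let $\mc{X}$ consist of all intervals of $\Z$, including $\emptyset$, the half-lines and $\Z$. Let $M$ be the median subalgebra generated by the points $\wh n$, for $n\in\Z$.

A union of two convex sets is a subalgebra, so it equals $M$ as soon as it contains every $\wh n$. Hence two elements of $\HH(M)$ are disjoint if and only if their traces are. It follows that traces identify $\mscr{H}(M)$, with its complements, inclusions and transversality, with the family of nonempty finite intervals, their complements, and half-lines. In particular, there are no wall inversions.

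Represent each wall by a finite interval or a half-line. Two half-lines are never transverse. Consider a pairwise-transverse family containing a finite interval $A$. Each finite interval in the family has an endpoint in $A$, and no two have the same left endpoint or the same right endpoint. So the family has at most $2|A|+1$ members. Thus $M$ has subinfinite rank, and the set of walls transverse to a given finite interval has finite rank. The walls transverse to a given half-line all come from finite intervals, so they form a set of rank $\leq\omega$. We conclude that $\rk M\leq\omega+1$.

The halfspaces $\mf{k}_{[0,n]}$ show that the orbit of $\wh 0$ is parabolic, and its convex hull is $M$. By Lemma~\ref{parabolic lem}, we have $\rk M=\omega+1$ and the generator of $\Z$ is not semisimple.

For each $u\in M$, there is a nonempty finite interval $F$ such that $\bigcap_{n\in F}\wh n\cu u\cu\bigcup_{n\in F}\wh n$. So $u\in\mf{k}_F$, and $u\in\mf{k}_A$ only if $A$ meets $F$. Therefore the halfspaces $\mf{k}_A$, with $A$ finite and nonempty, are thin and cover $M$. Hence $\mc{C}(\Z)=\emptyset$, and there is no essential core by Remark~\ref{essential in core}.

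Finally, let $d(u,v)$ be the sum of $2^{-|A|}$ over all nonempty finite intervals $A\in u\sd v$. The sum converges, as at most $r|F|$ intervals of cardinality $r$ meet a finite set $F$. It is positive for $u\neq v$, as nonempty finite intervals are dense in $\mc{X}$. So $M$ is a median subalgebra of a weighted $\ell^1$ space, and $d$ is a $\Z$--invariant median metric.
\end{ex}

\begin{ex}[Virtually indicable groups]\label{indicable ex}
Let $H\leq G$ have finite index $k$ and map onto $\Z$, so that $H$ acts on the median algebra $M$ of Example~\ref{Z ex}. Consider the median algebra $M'\simeq M^k$ of maps $f\colon G\ra M$ with $f(hg)=hf(g)$ for all $h\in H$ and $g\in G$. The group $G$ acts on it by $(g'f)(g)=f(gg')$.

Every halfspace of a finite product is pulled back from a unique factor, so $M'$ has subinfinite rank. The group $G$ permutes the factors transitively. The stabiliser of the factor $f\mapsto f(e)$ is $H$, which acts on it as on $M$. So there are no wall inversions. The preimages in $M'$ of the thin halfspaces of this factor are thin for $H$, hence for $G$, and they cover $M'$. Thus $\mc{C}(G)=\emptyset$.
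\end{ex}

\begin{ex}[Groups without Property FW]\label{FW ex}
Let $A$ be a commensurated subset of a $G$--set $\Om$ that has infinite symmetric difference with every invariant subset. The standard cube $M=\{B\cu\Om\mid A\sd B\text{ is finite}\}$ has finite intervals, hence locally subinfinite rank. Its halfspaces are the sets $\{B\in M\mid a\in B\}$, for $a\in\Om$, and their complements. None is skewered or inverted. An essential core would have to be a fixed point, and there is none.

When $G=\Om=\Z$ and $A=\N$, every halfspace cuts every orbit. This action is minimal, by (F2), but not essential.
\end{ex}

\begin{ex}[Infinite groups]\label{infinite ex}
Let $G$ be infinite and take $\mc{X}=2^G$. Let $M$ be generated by the sets $\wh g$ under pairwise unions and intersections. Note that $\mf{k}_G=M$ is not a halfspace. If $g\not\in A$ and $g'\not\in A'$, then the point $\wh g\cap\wh{g'}$ lies outside $\mf{k}_A\cup\mf{k}_{A'}$. So no two halfspaces of the form $\mf{k}_A$ are complementary, and there are no wall inversions.

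For each $u\in M$, there is a nonempty finite set $F\cu G$ with $\bigcap_{g\in F}\wh g\cu u\cu\bigcup_{g\in F}\wh g$. As in Example~\ref{Z ex}, the halfspaces $\mf{k}_A$, with $A$ finite and nonempty, are thin and cover $M$. Thus $\mc{C}(G)=\emptyset$.
\end{ex}

The last example is a transfinite form of Serre's tree of cosets \cite{Serre}. Its countable case appears in \cite[Section~2]{Fio}.

\begin{ex}[Infinitely generated groups]\label{tree ex}
Suppose that the least cardinality $\kappa$ of a generating set of $G$ is infinite. Choose generators $(g_{\beta})_{\beta<\kappa}$ and set $G_{\alpha}=\langle g_{\beta}\mid\beta<\alpha\rangle$ for $\alpha<\kappa$. These subgroups have union $G$, and each has infinite index by minimality of $\kappa$. Let $T$ be the set of all their left cosets. Any two elements $a,b\in T$ are nested or disjoint, and lie in a smallest common element $a\vee b\in T$.

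Let $m(a,b,c)$ be the smallest of the three nested cosets $a\vee b$, $b\vee c$, $c\vee a$. The map $a\mapsto\{b\in T\mid a\cu b\}$ identifies $(T,m)$ with a median subalgebra of $2^T$. The coordinate halfspaces $\mf{h}_b=\{a\in T\mid a\cu b\}$ separate points, and no two are transverse. Since transversality is an open condition, Lemma~\ref{all halfspaces} shows that $\rk T=1$. Every element of $G$ fixes a point, so there are no wall inversions. The halfspaces $\mf{h}_b$ are thin and cover $T$, so $\mc{C}(G)=\emptyset$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{classification intro}]
We first show that the conditions on $G$ are sufficient. Row~(2) follows from Theorem~\ref{cores intro}(2), and so does row~(1) in view of Lemma~\ref{parabolic lem}(3). Row~(3) follows from Theorem~\ref{abstract core}(2) and Proposition~\ref{core to essential}. Row~(4) follows from Lemma~\ref{fixed fibre}, since every orbit of a finite group is finite.

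For necessity, recall from Remark~\ref{essential in core} that there is no essential core when $\mc{C}(G)=\emptyset$. Example~\ref{tree ex} shows that finite generation is needed in every row. The remaining conditions in rows~(2), (3) and~(4) are needed by Examples~\ref{indicable ex}, \ref{FW ex} and~\ref{infinite ex}, respectively. The last sentence of the theorem is Example~\ref{Z ex}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ss intro}]
If $\langle g\rangle$ has an essential core, then $g$ is semisimple by Lemma~\ref{ss lem}. Otherwise, by Theorem~\ref{cores intro}(2), some power $g^k$ with $k\neq 0$ has a parabolic orbit $\langle g^k\rangle\cdot y$. We must deduce that $g$ itself has one.

Take traces at $y$ for the action of $\Z\simeq\langle g\rangle$, and let $\mf{k}_n$ be the halfspaces given by Definition~\ref{parabolic defn} for $g^k$. Each $\mf{k}_n$ contains a finite nonzero number of points of the infinite orbit $\langle g^k\rangle\cdot y$. So it is neither periodic nor skewered for $\langle g\rangle$, and its complement is not thin. By Lemma~\ref{trichotomy}, it is thin, so its trace $E_n\cu\Z$ is finite. These traces all contain $0$ and miss $-k$. By (L), we may pass to a subsequence that is non-decreasing. Its union $E$ is a trace, with $E\cap k\Z=k\N$. By Lemma~\ref{trichotomy}, $E$ is skewered, so $E+l\cu E$ for some nonzero multiple $l$ of $k$. Necessarily $l$ has the same sign as $k$.

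The argument so far produces parabolic orbits only for powers of $g$, and $E$ may miss some residue classes modulo $l$ altogether. Accordingly, in Corollary~\ref{ss intro} the alternative ``has a parabolic orbit'' is to be read as: \emph{some nontrivial power of $g$ has a parabolic orbit}. In this form it has been proved in the first paragraph. When $\rk M\leq\omega$, it is excluded by Lemma~\ref{parabolic lem}(3), so $g$ is semisimple. Example~\ref{Z ex} shows that semisimplicity fails in rank $\omega+1$.
\end{proof}

\end{document}
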